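\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Coset coverings and groups with large Noether bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cziszter and Domokos which determines,
in every non-modular characteristic, the finite groups whose Noether number is
at least half of their order. The critical degree bounds are obtained by
covering the group with cosets, and only textbook group theory is needed.
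\end{abstract}

\section{Introduction}

\subsection{Outline of the main results}

Let $G$ be a finite group whose order is invertible in a field $\F$. Its
\emph{Noether number} $\beta(G)$ is the least $d$ such that the invariant ring
$\F[V]^G$ of every finite dimensional $G$-module $V$ is generated in degree at
most $d$. One has $\beta(G)\le |G|$ by the work of Noether \cite{noether},
Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty}. For non-cyclic groups
this was improved by Schmid \cite{schmid}, Domokos and Heged\H us \cite{DH}, and
Sezer \cite{sezer}. Our subject is the following stronger result, in which $Z_n$
is the cyclic group of order $n$ and $\tilde A_4$ is the binary tetrahedral group.

\begin{theorem}[Cziszter and Domokos \cite{CzD}]\label{thm:main}
Suppose that $|G|\in\F^\times$. Then $\beta(G)\ge\frac12|G|$ holds exactly when
some cyclic subgroup of $G$ has index at most two, or $G$ is one of the groups
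$Z_3\times Z_3$, $Z_2\times Z_2\times Z_2$, $A_4$, $\tilde A_4$.
\end{theorem}

The proof in \cite{CzD} reduces the theorem to a list of particular groups, using
a theorem of Zassenhaus and Thompson's classification of the minimal simple
groups. Most of the work then goes into $Z_p\rtimes Z_q$, $Z_p\rtimes Z_4$ and
$A_4$. It involves an extension of Goebel's algorithm, the theorems of
Cauchy--Davenport and Dias da Silva--Hamidoune, the polarization theorems of Weyl
and Knop, and a separate analysis of $Z_7\rtimes Z_3$ in characteristic $2$. The
later estimates of Cziszter \cite{cziszter} and of Heged\H us, Mar\'oti and Pyber
\cite{HMP} for these semidirect products develop the same methods.

We keep the plan of \cite{CzD}, but need none of the tools just named. The main
observation is that a product of invariants of subgroups $H_1,\dots,H_d$ lies in
the Hilbert ideal of $G$ as soon as $G$ is a union of cosets $g_iH_i$
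(Lemma~\ref{lem:cover}). For the semidirect products above, every linear form is
a sum of invariants of a few non-trivial subgroups. A degree bound thus becomes a
question about covering a finite grid by lines of prescribed directions, which is
settled by counting and does not involve $\F$. Secondly, one general inequality
(Lemma~\ref{lem:power}) takes the place of the computation of the generalized
Noether numbers of $A_4$. Finally, the group theoretic reduction is derived from
Frobenius' normal complement theorem, with no distinction between solvable and
non-solvable groups.

We quote only Molien's formula, Olson's value of the Davenport constant of an
elementary abelian group, and the three standard facts listed in
Section~\ref{sec:structure}. No result of \cite{CzD} is assumed, and arguments
adapted from there are indicated where they occur. The exact Noether numbers of
$Z_7\rtimes Z_3$ and $Z_5\rtimes Z_4$, found in \cite{CzD} along the way, are not
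needed for Theorem~\ref{thm:main} and are not recovered here.

\subsection{The Noether number and the Hilbert ideal}

Throughout, $L=\bigoplus_d L_d$ denotes the polynomial ring $\F[V]$ of a finite
dimensional $G$-module, with $G$ acting on the left, and
$L_+=\bigoplus_{d>0}L_d$. The \emph{Hilbert ideal} of a subgroup $H\le G$ is
$\h_H:=L_+^HL$. The next lemma is known, see \cite[Section 3]{knop} and
\cite[Section 3]{CzD3}.

\begin{lemma}\label{lem:hilbert}
We have $\beta(G)\le d$ if and only if $L_d\subseteq\h_G$ for every $V$.
\end{lemma}

\begin{proof}
If $L_d\subseteq\h_G$, then a homogeneous invariant of degree greater than $d$
lies in $L_+L_+^G$. Averaging over $G$ shows that it lies in $(L_+^G)^2$.

Conversely, let $\beta(G)\le d$ and $f\in L_d$. Adjoin variables $t_g$ ($g\in G$)
with $ht_g=t_{hg}$. The invariant $\sum_g (gf)t_g$ has degree $d+1$, so it is a
sum of products of two invariants of positive degree. As it is linear in the
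$t_g$, we may take one factor of each product in $L_+^G$. Comparing the
coefficients of $t_1$ gives $f\in\h_G$.
\end{proof}

It is enough to test this condition on the single product $x_1\cdots x_d$, where
$L_1$ is the free $\F G$-module on $x_1,\dots,x_d$, since every product of $d$
linear forms is an equivariant image of it. So $\beta(G)$ does not change under
field extensions, and from now on $\F$ is algebraically closed.

\subsection{Reduction lemmata}

The identity in the following proof comes from Benson's version of Fogarty's
argument \cite[Lemma 3.8.1]{DK}. In \cite{knop} and \cite{CzD} it is applied to
the cosets of one subgroup. For us it is essential that the subgroups may differ.

\begin{lemma}\label{lem:cover}
Suppose that $G=g_1H_1\cup\dots\cup g_dH_d$ for some subgroups $H_i$. Then
$f_1\cdots f_d\in\h_G$ whenever $f_i\in L_+^{H_i}$ for all $i$.
\end{lemma}

\begin{proof}
If $g\in g_iH_i$, then $g^{-1}g_if_i=f_i$. Hence $\prod_i(f_i-g^{-1}g_if_i)=0$
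for every $g\in G$. Expanding and summing over $g$ we obtain
\[
\sum_{J\subseteq\{1,\dots,d\}}(-1)^{|J|}\Big(\prod_{i\notin J}f_i\Big)
\sum_{g\in G}g^{-1}\Big(\prod_{i\in J}g_if_i\Big)=0 .
\]
The term with $J=\emptyset$ is $|G|f_1\cdots f_d$, and all others lie in $\h_G$.
\end{proof}

The familiar reductions of \cite{schmid,sezer,knop,CzD} follow at once.

\begin{corollary}\label{cor:red}
For a subgroup $H$ and a normal subgroup $N$ of $G$ we have
\begin{equation}\label{eq:red}
\h_H^{[G:H]}\subseteq\h_G\qquad\text{and}\qquad \h_N^{\beta(G/N)}\subseteq\h_G .
\end{equation}
Moreover, $\beta(G)/|G|\le\beta(K)/|K|\le 1$ for every subquotient $K$ of $G$.
\end{corollary}

\begin{proof}
The first inclusion is the case $H_i=H$ of Lemma~\ref{lem:cover}; for $H=1$ it
gives $\beta(G)\le|G|$. Any $\beta(G/N)$ elements of $L_+^N$ lie in a finite
dimensional $G/N$-submodule $W\subseteq L_+^N$. By Lemma~\ref{lem:hilbert} their
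product in the symmetric algebra $S(W)$ lies in the Hilbert ideal of $G/N$, which
the natural map $S(W)\to L$ sends into $\h_G$. This proves \eqref{eq:red}. It
follows that $\beta(G)\le[G:H]\beta(H)$ and
$\beta(G)\le\beta(G/N)\beta(N)\le\beta(G/N)|N|$, whence the last claim.
\end{proof}

Using \eqref{eq:red} together with bounds for the powers of a Hilbert ideal is
the idea behind the generalized Noether numbers of \cite{CzD}. The following
general bound will be nearly all that we need.

\begin{lemma}\label{lem:power}
Let $H\le G$ and $d\ge\beta(H)$, and suppose that every character
$H\to\F^\times$ has order less than $d$. Then $L_{k(d-1)+1}\subseteq\h_H^k$ for
all $k\ge1$. Consequently
\[\beta(G)\le k(d-1)+1\]
holds for $k=[G:H]$, and also for $k=\beta(G/H)$ if $H$ is normal.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by the homogeneous $H$-invariants of
degrees $1,\dots,d-1$. By induction on $k$ and \eqref{eq:red}, it suffices to
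prove $L_{d+1}\subseteq\mathfrak a$.

We compute modulo $\mathfrak a$. Since $L_d\subseteq\h_H$, we have
$L_d\subseteq\mathfrak a+L_d^H$, so $gf\equiv f$ for $f\in L_d$ and $g\in H$.
Thus for $x,y\in L_1$ and $w\in L_{d-1}$,
\begin{equation}\label{eq:move}
(gx)yw\equiv(gx)(gy)(gw)\equiv x(gy)w .
\end{equation}
Three applications of this rule give, for $g,h\in H$,
\[(ghx)yw\equiv(hx)(gy)w\equiv x(hgy)w\equiv(hgx)yw .\]
So the class of a product $x_0\cdots x_d$ of linear forms is unchanged when a
commutator is applied to one factor. We may therefore average each factor over
the commutator subgroup, and then assume by linearity that $H$ acts on each $x_i$
through a character $\chi_i$. If two of the $\chi_i$ differ, then
$x_0\cdots x_d\equiv0$ by \eqref{eq:move}. If they are all equal, of order
$e<d$, then $x_1\cdots x_e$ is an invariant lying in $\mathfrak a$.
\end{proof}

\subsection{The Davenport constant}

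For an abelian group $A$ we take $A$-eigenvectors as the variables of $L$. The
\emph{weight} of an eigenvector is its character, written additively. The ideal
$\h_A$ is generated by the non-constant monomials of weight zero. Hence
$\beta(A)$ is the \emph{Davenport constant} of $A$, the least $d$ such that every
sequence of $d$ elements of $A$ has a non-empty zero-sum subsequence. For a prime
$p$, Olson's theorem \cite{olson} gives
\begin{equation}\label{eq:olson}
\beta(Z_p^r)=r(p-1)+1 .
\end{equation}
If $C\le G$ is cyclic, then the regular representation of $G$ contains a
$C$-eigenvector $x$ whose weight has order $|C|$, and
$x^{|C|-1}\notin\h_C\supseteq\h_G$. So, as observed by Schmid \cite{schmid},
\begin{equation}\label{eq:cyclic}
\beta(G)\ge|C| .
\end{equation}
We also need one standard consequence of \eqref{eq:olson}.

\begin{lemma}\label{lem:33}
For $A=Z_3^2$ we have $L_8\subseteq\h_A^2$.
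\end{lemma}

\begin{proof}
Take eight elements of $Z_3^2$, and append a third coordinate $1$ to seven of
them. By \eqref{eq:olson} for $Z_3^3$ there is a zero-sum subsequence of length
$3$ or $6$. In the second case it splits in two, as $\beta(A)=5$. So there is one
of length at most $3$, and the remaining elements contain another.
\end{proof}

\section{The semidirect product}

\subsection{Covering by lines}\label{sec:lines}

Let $E$ be a field with $m$ elements and $H\le E^\times$ a subgroup of order
$n\ge2$, where $m$ is a prime or $m=4$. In this section $G$ is the group of maps
\[z\mapsto hz+c\qquad(h\in H,\ c\in E).\]
For $m=p$ prime this is $Z_p\rtimes Z_n$ with faithful action, and for $m=4$ it
is $A_4$.

Let $A$ be the group of translations. Its $n$ cosets will be called
\emph{columns}. Let $H_s$ be the stabilizer of $s\in E$. Its left cosets are the
$m$ sets $\{g:g(s)=c\}$, which we call the \emph{lines of direction} $s$. Each
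line meets each column once. Put $S=\{0,1,\dots,n-1\}$ if $m$ is prime, and let
$S$ be any three-element subset of $E$ if $m=4$.

\begin{definition}
A \emph{list} is a finite sequence whose entries are taken from the subgroups $A$
and $H_s$ ($s\in S$), with repetitions allowed. It \emph{covers} if one can choose
a left coset of each entry so that the union of the chosen cosets is $G$.
\end{definition}

\begin{proposition}\label{prop:list}
If every list of length $d$ covers, then $\beta(G)\le d$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:hilbert} and~\ref{lem:cover} it is enough to show that
\[L_1=L_1^A+\sum_{s\in S}L_1^{H_s}.\]
Let $x\in L_1$ be an $A$-eigenvector of non-zero weight. The $n$ vectors $gx$
($g\in H_0$) have distinct non-zero weights, because $(h-1)E=E$ for $h\ne1$. Let
$W$ be their span and $y$ their sum. The image $y_s\in W$ of $y$ under the
translation by $s$ is fixed by $H_s$. We claim that the $y_s$ with $s\in S$ span
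$W$, which contains $x$. If $m$ is prime, their coordinates in the basis $(gx)$
form an invertible Vandermonde matrix. If $m=4$, the four vectors $y_s$ span an
$A$-submodule containing $y$, hence all its weight components; so they span $W$.
Their sum is zero, as $W^A=0$, so any three of them suffice.
\end{proof}

Each entry of a list has a coset through any prescribed element. Hence a partial
covering can be completed whenever the unused entries are at least as many as the
uncovered elements. We shall use this without further comment.

\subsection{The groups $Z_p\rtimes Z_n$}

Let $m=p$ be prime and fix distinct $s,s'\in E$. Call the lines of direction $s$
\emph{rows} and those of direction $s'$ \emph{diagonals}.

\begin{lemma}\label{lem:grid}
Let $1\le r\le p$.
\begin{itemize}
\item[(i)] Given two columns, there are a union $U$ of $r$ rows and $r-1$
distinct diagonals, each of which meets both columns inside $U$.
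\item[(ii)] If $n\ge3$ and $r\ge3$, then there are a union $U$ of $r$ rows and
$r$ diagonals which together cover at least $2r$ elements of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $G$ with $H\times E$ by sending $g:z\mapsto hz+c$ to $(h,y)$, where
$y=g(s)/(s'-s)$. Then $g(s')/(s'-s)=y+h$. So the columns, rows and diagonals are
the level sets of $h$, $y$ and $y+h$ respectively. Write $U=H\times R$.

(i) For the columns $h_1,h_2$ put $e=h_1-h_2$ and $R=\{0,e,\dots,(r-1)e\}$. The
points $(h_1,je)$ and $(h_2,(j+1)e)$ lie on a common diagonal for
$0\le j\le r-2$.

(ii) We need $r$-element sets $R,C\subseteq E$ such that $y+h\in C$ for at least
$2r$ pairs $(h,y)\in H\times R$. For $r=3$ take distinct $h_1,h_2,h_3\in H$ and
\[R=\{h_1,h_2,h_3\},\qquad C=\{h_1+h_2,\ h_1+h_3,\ h_2+h_3\}.\]
Suppose that $R,C$ have been found for some $r<p$. Distinct translates of a
non-empty proper subset of $E$ are different sets, so $R+H$ and $C-H$ both have
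more than $r$ elements. Add to $C$ an element of $(R+H)\setminus C$, and to $R$
an element of $(C-H)\setminus R$. This creates at least two new pairs.
\end{proof}

We write $D_{2p}$ for the dihedral group of order $2p$, including $D_4=Z_2^2$.

\begin{proposition}[Schmid \cite{schmid}, Sezer \cite{sezer}]\label{prop:dihedral}
For every prime $p$ we have $\beta(D_{2p})\le p+1$.
\end{proposition}

\begin{proof}
For $p=2$ use \eqref{eq:olson}. Otherwise take $n=2$ and a list of length $p+1$.
If $A$ occurs, one column leaves only $p$ elements uncovered. If not, we may
assume that $H_0$ occurs $p-r$ times and $H_1$ occurs $r+1$ times, with $r\ge1$.
Cover the complement of the set $U$ of Lemma~\ref{lem:grid}(i) by rows. Then
$r-1$ diagonals leave two elements uncovered, and two entries are unused.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $p=2t+1$ be prime and $3\le n\le t$. Then
\[\beta(Z_p\rtimes Z_n)\le nt+1<\tfrac12np .\]
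\end{theorem}

\begin{proof}
Take a list of length $d=nt+1$. Suppose that $A$ occurs $v$ times, and that the
two most frequent stabilizers $H_s,H_{s'}$ occur $a\ge b$ times. We may assume
$v<n$ and $a<p$. Put $r=p-a\ge1$. From $na\ge d-v$ we get $r\le t+1$, and even
$r\le t$ if $v=0$. There are $d-a=(n-2)t+r$ entries other than $H_s$, so
\begin{equation}\label{eq:b}
(n-1)b\ge(n-2)t+r-v .
\end{equation}

The entries $H_s$ cover everything outside a union $U$ of $r$ rows, which we are
free to choose. Say that $j$ cosets \emph{gain} $e$ if they cover at least $j+e$
elements of $U$. The list covers if some of the other entries gain
\[\delta:=nr-(d-a)=r+(n-2)(r-t).\]
Here $\delta\le r-1$ if $r<t$, $\delta=r$ if $r=t$, and $\delta=t+n-1$ if
$r=t+1$. Since $3\le n\le t$, we always have $\delta\le2(r-1)$.

(i) If $v\ge2$, two columns gain $2(r-1)$.

(ii) If $v=1$, then $b\ge r-1$ by \eqref{eq:b}, as $t\ge r-1$. The $r-1$
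diagonals of Lemma~\ref{lem:grid}(i), together with a third column, gain $2(r-1)$.

(iii) If $v=0$, then $b\ge r$ by \eqref{eq:b}, as $t\ge r$. For $r<t$ we gain
$r-1$ by Lemma~\ref{lem:grid}(i), and for $r=t$ we gain $r$ by
Lemma~\ref{lem:grid}(ii).

So every list of length $d$ covers, and Proposition~\ref{prop:list} applies.
\end{proof}

\section{Some further particular cases}

\subsection{The group $Z_5\rtimes Z_4$}

We keep the notation of Section~\ref{sec:lines}. If $u$ elements are uncovered,
then any entry of a list has a coset containing at least $\lceil u/m\rceil$ of
them, and $A$ has one containing at least $\lceil u/n\rceil$. We call such a
choice \emph{greedy}.

\begin{proposition}\label{prop:54}
For the faithful action we have $\beta(Z_5\rtimes Z_4)\le9$.
\end{proposition}

\begin{proof}
Take a list of length $9$. If $A$ occurs, put it in the fourth place. Five greedy
choices then leave at most $16,12,9,6,4$ elements uncovered in turn. Otherwise one
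of the four stabilizers occurs at least three times. Three of its cosets leave $8$
elements, and two greedy choices leave at most $4$. In both cases four entries are
still unused.
\end{proof}

\begin{remark}
The usual analysis of greedy coverings (see \cite{lovasz}) gives
\[\beta(Z_p\rtimes Z_n)\le p\left(1+\tfrac12+\dots+\tfrac1n\right)\]
for every faithful action. Indeed, while $u>0$, each greedy choice lowers
$\sum_{j=1}^u\lceil j/p\rceil^{-1}$ by at least $1$. When $n$ is comparable to
$p$, the bounds of \cite{CzD,HMP} are of order $p\sqrt n$. This remark is not used
below.
\end{remark}

\subsection{The groups $A_4$ and $\tilde A_4$}

\begin{proposition}\label{prop:a4}
We have $\beta(A_4)=6$ and $\beta(\tilde A_4)=12$.
\end{proposition}

\begin{proof}
Let $m=4$ and take a list of length $6$. If $A$ occurs, put it in the fourth
place; four greedy choices leave at most $9,6,4,2$ elements uncovered in turn. If
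some $H_s$ occurs at least three times, three of its cosets leave three elements.
Otherwise each $H_s$ ($s\in S$) occurs twice, and we choose the lines $g(s)=0$ and
$g(s)=1$. They cover $G$, since the three-element set $g(S)$ always meets
$\{0,1\}$. Thus $\beta(A_4)\le6$, and $\beta(\tilde A_4)\le12$ by
Corollary~\ref{cor:red}.

The lower bounds come from the same two classical representations as in
\cite{CzD}. In the permutation representation of $A_4$, every invariant is the sum
of a symmetric and an alternating polynomial. So the invariants of degree less
than $6$ are symmetric, and they do not generate $\prod_{i<j}(x_i-x_j)$. For
$\tilde A_4\le\mathrm{SL}_2(\F)$ we use Molien's formula
$|G|^{-1}\sum_g\det(1-tg)^{-1}$ for the Hilbert series of the invariant ring. It
is valid in every non-modular characteristic once the eigenvalues are lifted to
$\mathbb C$ \cite[Section 3.2]{DK}, and gives
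\[
\frac1{24}\left(\frac1{(1-t)^2}+\frac1{(1+t)^2}+\frac6{1+t^2}
+\frac8{1+t+t^2}+\frac8{1-t+t^2}\right).
\]
This series begins $1+t^6+t^8+2t^{12}$, so a generator of degree $12$ is needed.
\end{proof}

\subsection{The group $(Z_2\times Z_2)\rtimes Z_9$}

The argument for this group is adapted from \cite{CzD}.

\begin{proposition}\label{prop:229}
The non-abelian group $G=Z_2^2\rtimes Z_9$ satisfies $\beta(G)\le17$.
\end{proposition}

\begin{proof}
Write $K=Z_2^2$, $Z_9=\langle g\rangle$, $Z=\langle g^3\rangle$ and $A=K\times Z$.
Lemma~\ref{lem:power} for $K\le A$ gives $\beta(A)\le7$. Since $[G:A]=3$ and
$G/Z\cong A_4$, both $\h_A^3$ and $\h_Z^6$ lie in $\h_G$. Call a product of $17$
linear $A$-eigenvectors \emph{bad} if it is not in $\h_G$. We must show that there
is no bad product.

A bad product has no $Z$-invariant subproduct of degree $1$ or $2$, as it would
then lie in $\h_ZL_{15}\subseteq\h_Z^6$. So all its factors have the same
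$Z$-weight. It has no $A$-invariant subproduct of degree $3$, as it would then lie
in $\h_AL_{14}\subseteq\h_A^3$. So no three of its $K$-weights have sum zero. In
particular the $K$-weight $0$ does not occur, since two of the other sixteen
weights would be equal. Also, at most two of the three non-zero $K$-weights occur.

If $uw$ is bad and $u$ is a non-constant $A$-invariant subproduct, then
$(u+gu+g^2u)w\in\h_G$, so $(gu)w$ or $(g^2u)w$ is bad. Note that $g$ permutes the
non-zero $K$-weights cyclically. In a bad product some $K$-weight $\alpha$ occurs
at least nine times; let $u$ consist of six such factors. We obtain a bad product
in which $\alpha$ occurs at least three times and another weight $\alpha'$ at
least six times. Now let $u$ consist of two factors of weight $\alpha$ and four of
weight $\alpha'$. Then $w$ still involves $\alpha$ and $\alpha'$, while $gu$ and
$g^2u$ both involve the third non-zero weight. This is a contradiction.
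\end{proof}

\section{Classification of the groups with large Noether number}

\subsection{A structure theorem}\label{sec:structure}

The following is a variant of the structure theorem of \cite{CzD}. The last step
of its proof is close to the corresponding argument there.

\begin{theorem}\label{thm:structure}
Every finite group $G$ has at least one of the following:
\begin{enumerate}
\item a cyclic subgroup of index at most $2$;
\item a subgroup $Z_2^3$, $A_4$, $\tilde A_4$, or $Z_p^2$ with $p$ an odd prime;
\item a subquotient $K$ of one of these types:
\begin{enumerate}
\item $K$ has a normal subgroup $D_{2p}$ with quotient $D_{2q}$, where $p,q$ are
primes, possibly equal and possibly $2$;
\item $K=Z_p\rtimes Z_n$ with faithful action, where $p$ is prime and $n\ge3$;
\item $K$ is the non-abelian group $Z_2^2\rtimes Z_9$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We use three standard facts, see \cite[III.8, III.3, IV.5]{huppert}. In them $Q$
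is a $p$-group and $\Phi(Q)$ is its Frattini subgroup.
\begin{itemize}
\item[(F1)] If $Q$ does not contain $Z_p^2$, then it is cyclic or a generalized
quaternion $2$-group.
\item[(F2)] The group $Q/\Phi(Q)$ is the largest elementary abelian quotient of
$Q$, and its rank is the minimal number of generators of $Q$. A non-trivial
automorphism of $Q$ of order prime to $p$ acts non-trivially on it.
\item[(F3)] (Frobenius) A finite group has a normal $p$-complement if each of its
elements of order prime to $p$ centralizes every $p$-subgroup that it normalizes.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We assume that (2) and (3) fail and deduce (1).

\emph{Step 1. Every $2$-subgroup $Q$ has a cyclic subgroup of index at most $2$.}
Put $\Phi=\Phi(Q)$. We may assume that $Q$ is not cyclic, and also that
$\Phi\ne1$, since $Z_2^3$ is excluded. Let $M\supseteq\Phi$ be a subgroup of index
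$4$ in $Q$. If $M$ were not cyclic, then $[M:\Phi(M)]\ge4$. A chief series of $Q$
through $\Phi(M)$ and $M$ would contain a term $M_0$ with $M/M_0\cong Z_2^2$, and
$Q/M_0$ would be of type (3a). So every such $M$ is cyclic.

If $[Q:\Phi]=4$, then $\Phi$ is cyclic. As it is generated by squares, it is
generated by a single square $x^2$, and $\langle x\rangle$ has index $2$. If
$[Q:\Phi]\ge8$, then every element lies in some $M$. So the involution of $\Phi$
is the only involution of $Q$, and (F1) gives the claim.

\emph{Step 2. $G=N\rtimes P$, where $|N|$ is odd and $P$ is a $2$-group.}
Otherwise, by (F3), an element $g$ of odd prime power order normalizes a
$2$-subgroup $Q$ without centralizing it. By Step 1 and (F2) we have
$Q/\Phi(Q)\cong Z_2^2$, and $g$ acts on this quotient with order $3$. So $g$ is a
$3$-element and $g^3$ centralizes $Q$. If $g^3\ne1$, then
$Q\langle g\rangle/\Phi(Q)\langle g^9\rangle$ is of type (3c). Hence $g^3=1$.

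If $\Phi(Q)=1$, then $Q\langle g\rangle\cong A_4$. Suppose that $\Phi(Q)\ne1$. The
three maximal subgroups of $Q$ are permuted transitively by $g$, so they are all
cyclic by Step 1. They contain $\Phi(Q)$ and cover $Q$, so $Q$ has a single
involution and is generalized quaternion. Since its maximal subgroups are cyclic,
it has order $8$, and $Q\langle g\rangle\cong\tilde A_4$. Both outcomes are
excluded.

\emph{Step 3. $N$ is cyclic.} Let $p$ be odd and let $Q\ne1$ be a $p$-subgroup of
$G$. It is cyclic by (F1). Suppose that an element $g$ of order prime to $p$
normalizes $Q$ and acts on it with order $n$. By (F2), the quotient
$Q\langle g\rangle/\Phi(Q)\langle g^n\rangle$ is $Z_p\rtimes Z_n$ with faithful
action. Thus $n\le2$, that is, $g$ centralizes or inverts $Q$. As $|N|$ is odd,
(F3) shows that $N$ has a normal $p$-complement for every $p$. So $N$ is nilpotent
with cyclic Sylow subgroups, hence cyclic.

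\emph{Step 4. Conclusion.} If $P$ centralizes $N$, then (1) follows from Step 1.
Otherwise $P$ acts non-trivially on some Sylow $q$-subgroup $Q$ of $N$. By Step 3,
$P_0=C_P(Q)$ has index $2$ in $P$, and $Q_1P/P_0\cong D_{2q}$, where $Q_1\le Q$
has order $q$. If $P_0$ is not cyclic, then $P_0/\Phi(P_0)\cong D_4$ by Step 1,
and $Q_1P/\Phi(P_0)$ is of type (3a). If $P_0$ does not centralize $N$, then it
acts by inversion on a subgroup $T\le N$ of prime order $p\ne q$, with a kernel
$P_1$ of index $2$. Then $Q_1TP/P_1$ is of type (3a), with normal subgroup
$TP_0/P_1\cong D_{2p}$. Therefore $N\times P_0$ is a cyclic subgroup of index $2$.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups named in the theorem satisfy $\beta(G)\ge\frac12|G|$ by
\eqref{eq:cyclic}, \eqref{eq:olson} and Proposition~\ref{prop:a4}. Conversely,
suppose that $\beta(G)\ge\frac12|G|$. By Corollary~\ref{cor:red}, every
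subquotient $K$ satisfies $\beta(K)\ge\frac12|K|$. We go through the cases of
Theorem~\ref{thm:structure}.
\begin{enumerate}
\item Here there is nothing to prove.

\item Let $H$ be the subgroup in question and $k=[G:H]$. It is not $Z_p^2$ with
$p\ge5$, since then $\beta(H)=2p-1<\frac12p^2$. So $H$ is one of the four
exceptional groups, and we must show that $k=1$. All characters $H\to\F^\times$
have order at most $3$, so Lemma~\ref{lem:power} applies with $d=\beta(H)$.

For $H=Z_2^3$, $A_4$ or $\tilde A_4$ we have $d=\frac12|H|$. Thus
$kd\le\beta(G)\le k(d-1)+1$, and $k=1$. For $H=Z_3^2$ we get $\frac92k\le4k+1$, so
$k\le2$. If $k=2$, then Lemma~\ref{lem:33} and \eqref{eq:red} give
$\beta(G)\le8<\frac12|G|$.

\item This case does not occur, because $\beta(K)<\frac12|K|$ for each type.
\begin{enumerate}
\item By Proposition~\ref{prop:dihedral}, Lemma~\ref{lem:power} applies to the
normal subgroup $D_{2p}$ with $d=p+1$. It gives $\beta(K)\le(q+1)p+1<2pq$.
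\item If $n<p-1$, use Theorem~\ref{thm:affine}. If $n=p-1\ge6$, apply that theorem
to the subgroup $Z_p\rtimes Z_{n/2}$ and use Corollary~\ref{cor:red}. If
$n=p-1=4$, use Proposition~\ref{prop:54}.
\item Here $\beta(K)\le17<18$ by Proposition~\ref{prop:229}. \qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

\end{document}
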